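\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\DEF}[1]{\textsl{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\case}[2]{\par\smallskip{\bf Case~#1: #2}}

\begin{document}

\title{The Hadwiger Number of Almost Embeddable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{MSC Classification}: 05C83, 05C10}

\begin{abstract}
Joret and Wood found, up to a constant factor, the largest Hadwiger number of a graph built from a surface of Euler genus $g$ and $p$ vortices of width $k$. We find the best constant: for all $p,k\geq1$, the maximum lies between $k\sqrt{6(g+p)}$ and $(k+1)(\sqrt{6(g+p)}+\frac52)$. For one vortex and infinitely many $g$ we obtain the exact value. For every fixed $k$, the maximum is asymptotic to $(k+1)\sqrt{6g}$ if $p=o(g)$, and to $\sqrt{(6k^2+4k)p}$ if $g=o(p)$.
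\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

By the structure theorem of Robertson and Seymour~\cite{RS}, the members of a proper minor-closed class are clique-sums of graphs that embed in a surface of bounded genus, except for boundedly many vortices of bounded width and boundedly many apex vertices. Joret and Wood~\cite{JW} asked how large a complete minor such a clique-sum can contain, and found the order of magnitude. This paper finds the optimal constant.

We follow the notation of \cite{JW}; details are in Section~\ref{sec:Def}. The \DEF{Hadwiger number} $\eta(G)$ is the order of a largest complete minor of $G$. The class $\G(g,p,k)$ consists of the graphs that embed with Euler genus at most $g$ apart from at most $p$ vortices of width at most $k$. Allowing $a$ apex vertices and then closing under clique-sums gives $\G(g,p,k,a)^+$. Put
$$\eta(g,p,k):=\max\{\eta(G):G\in\G(g,p,k)\}.$$
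Clique-sums create no larger complete minor \cite[Lemma~2.3]{JW}. A new vertex raises $\eta$ by at most one, and by exactly one if it is dominant. So the maximum of $\eta$ on $\G(g,p,k,a)^+$ is exactly $a+\eta(g,p,k)$. If $p=0$ or $k=0$, then the map color theorem~\cite{Ringel} gives $\eta(g,p,k)$. From now on $g\geq0$ and $p,k\geq1$.

The main theorem of \cite{JW}, in its quantitative form, is
$$\tfrac14k\sqrt{g+p}\leq\eta(g,p,k)\leq48(k+1)\sqrt{g+p}+\sqrt{6g}+5,$$
where the lower bound requires $k\geq2$. Kawarabayashi, Thomas and Wollan~\cite[Lemma~17.1]{KTW} also bound complete minors, for their version of the structure theorem, but we know of no improvement to the inequalities above. We replace both $\frac14$ and $48$ by $\sqrt6$.

\begin{theorem}
\label{thm:Main}
For all integers $g\geq0$ and $p,k\geq1$,
$$k\sqrt{6(g+p)}\;\leq\;\eta(g,p,k)\;\leq\;(k+1)\Bigl(\sqrt{6(g+p)}+\tfrac52\Bigr).$$
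\end{theorem}

The upper bound comes from a sharp analogue of Heawood's formula.

\begin{theorem}
\label{thm:Heawood}
If $g+p\geq2$, then
$$\eta(g,p,k)\leq(k+1)\,\frac{5+\sqrt{24(g+p)-23}}{2},$$
with equality for all $k$ whenever $p=1$ and $24g+1$ is a square. In the remaining case, $\eta(0,1,k)=3k+4$.
\end{theorem}

The value $\eta(0,1,1)=7$ is essentially due to Curticapean and Xia~\cite{CX}, who showed that doubling the outer vertices of a plane graph can create a $K_7$-minor but not a $K_8$-minor.

Theorem~\ref{thm:Main} gives the asymptotics of $\eta(g,p,k)$ whenever $k$ and $g+p$ both tend to infinity. For fixed $k$ it leaves a choice between $k$ and $k+1$. It turns out that $k+1$ is correct when the genus dominates, and that neither is correct when the vortices dominate.

\begin{theorem}
\label{thm:Fixed}
For each $k\geq1$ there is a concave function $c_k$ on $[0,1]$ such that
$$\eta(g,p,k)=(1+o(1))\sqrt{c_k(\gamma)(g+p)}$$
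whenever $g+p\to\infty$ and $g/(g+p)\to\gamma$. Moreover,
$$c_k(0)=6k^2+4k,\qquad c_k(1)=6(k+1)^2,$$
and
$$(1-\gamma)c_k(0)+\gamma c_k(1)+2k\min\{2\gamma,1-\gamma\}\leq c_k(\gamma)\leq c_k(1).$$
\end{theorem}

For example, $\eta(0,p,1)\sim\sqrt{10p}$ and $\eta(g,1,1)\sim\sqrt{24g}$. The last part of the theorem shows that linear interpolation between the two extremes fails at every $\gamma\in(0,1)$. We do not determine $c_k(\gamma)$ for these $\gamma$.

Section~\ref{sec:Def} sets up terminology and tools. The upper bounds are proved in Section~\ref{sec:Upper}, and the constructions are given in Section~\ref{sec:Con}.

\section{Definitions and Preliminaries}
\label{sec:Def}

Throughout, we write
$$\kappa:=k+1\qquad\text{and}\qquad\mu:=k(3k+2).$$
Constants hidden in $O(\cdot)$ depend only on $k$.

A \DEF{vortex} of width at most $k$ is a graph $J$ with a cyclically ordered set $\Omega\subseteq V(J)$, its \DEF{perimeter}, and \DEF{bags} $B_w\subseteq V(J)$ of size at most $k+1$, for $w\in\Omega$. We require that $w\in B_w$, that every edge lies within a bag, and that $\{w:u\in B_w\}$ is a non-empty cyclic interval for each $u\in V(J)$. A graph is in $\G(g,p,k)$ if it has the form $G_0\cup J_1\cup\dots\cup J_q$ with $q\leq p$, where $G_0$ is embedded in a closed surface of Euler genus at most $g$, and the $J_i$ are disjoint vortices of width at most $k$, attached as follows. There are $q$ disjoint closed discs in the surface. The $i$-th disc meets $G_0$ exactly in the perimeter of $J_i$, which lies on its boundary in the given cyclic order, and $J_i$ has no other vertex in $G_0$.

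Let $M$ be a graph and $H$ a multigraph. An \DEF{$M$-labelling} of $H$ gives each vertex $v$ a set $L(v)\subseteq V(M)$ of at most $\kappa$ \DEF{labels}, such that:
\begin{itemize}
\item for each label $x$, its \DEF{support} $\{v:x\in L(v)\}$ is non-empty and connected in $H$; and
\item for each $xy\in E(M)$, the supports of $x$ and $y$ intersect or are joined by an edge.
\end{itemize}
This is an $(M,\kappa)$-model in the language of \cite{JW}. A \DEF{$(g,p)$-layout} of $M$ is an $M$-labelled multigraph embedded in a closed surface of Euler genus at most $g$, with at most $p$ \DEF{special} faces, such that every vertex with more than one label is incident to a special face. Faces need not be discs.

A \DEF{triangulation} is a connected surface, possibly with boundary, formed from finitely many triangles by gluing some of their sides in pairs. Loops and parallel edges may occur. Its Euler genus is that of the closed surface obtained by capping the boundary components. Its \DEF{dual} $D$ has a node for each triangle and an edge for each glued pair of sides. We identify the edges of $D$ with the interior edges of the triangulation. The boundary has equally many vertices and edges. Hence, if the Euler genus is $g'$ and there are $q$ boundary components and $i$ interior vertices, then Euler's formula gives
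\begin{equation}
\label{eq:Euler}
|E(D)|-|V(D)|=g'+q-2+i.
\end{equation}

The next lemma uses the labelling from \cite[Lemma~3.4]{JW}, but retains the branch sets that avoid all vortices.

\begin{lemma}
\label{lem:Triangulation}
If $3\kappa<t\leq\eta(g,p,k)$, then there is a $K_t$-labelled triangulation of Euler genus at most $g$, with between $1$ and $p$ boundary components, in which each interior vertex has exactly one label, and this label occurs at no other vertex. In particular, $K_t$ has a $(g,p)$-layout.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_t$ be the branch sets of a $K_t$-minor in $G_0\cup J_1\cup\dots\cup J_q$. Discard empty vortices, and add an isolated one-vertex vortex if none is left. Remove the interiors of the discs, and add to $G_0$ the boundary arcs between consecutive perimeter vertices. For a perimeter vertex $w$, let $L(w):=\{x:S_x\cap B_w\neq\emptyset\}$. Label every other vertex of $G_0$ by the branch set containing it, or delete it if there is none.

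The bags containing a vortex vertex $u$ form an interval of the boundary, which includes $u$ if $u$ is in the perimeter. The intervals of the two ends of a vortex edge intersect. So $L$ is a $K_t$-labelling. While the label of an interior vertex also occurs at a neighbour, contract the vertex into that neighbour. Afterwards the interior vertices are as required.

Add edges until every face is a disc. There are at least four vertices, since $t>3\kappa$. So a face of length one or two has an edge separating it from another face. Deleting this edge preserves the labelling. Once no such face remains, add diagonals to triangulate the faces. Capping the boundary gives the layout.
\end{proof}

Given a $K_t$-labelled triangulation, let $D_x$ be the subgraph of $D$ formed by the triangles and interior edges incident to a vertex with label $x$. Each $D_x$ is connected, any two of them share a node, and each node is in at most $3\kappa$ of them.

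A family of simple arcs is in \DEF{general position} if it has finitely many intersection points, none of them on three arcs. A \DEF{touching} is a point that is the only common point of two arcs, and at which they do not cross. Pach, Rubin and Tardos~\cite{PRT} proved that for $n$ arcs in general position in the plane, with $X$ intersection points and $T$ touchings, $X/T\to\infty$ as $T/n\to\infty$. We need this on surfaces.

\begin{lemma}
\label{lem:Touching}
Let $N\to\infty$. If $o(N)$ arcs in general position on a surface of Euler genus $o(N)$ have $O(N)$ intersection points, then they have $o(N)$ touchings.
\end{lemma}

\begin{proof}
By lifting to a double cover, we may assume that the surface is orientable, of genus $h=o(N)$. The arcs form a graph of maximum degree at most $4$ on the intersection points. An $n$-vertex graph of bounded degree and genus $h$ can be made planar by deleting $O(\sqrt{hn})$ vertices~\cite{DV}. An $n$-vertex planar graph can be broken into components of order at most $r$ by deleting $O(n/\sqrt r)$ vertices~\cite{LT}. Apply both results, with $r\to\infty$ and $rh=o(N)$, and remove a small disc around each of the $o(N)$ deleted points. This cuts the arcs into $o(N)$ arcs.

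The components of the union of these arcs have disjoint regular neighbourhoods, at most $h$ of which have positive genus. Discard those components, losing at most $rh$ intersection points. The rest can be drawn in the plane, so they have $o(N)$ touchings by \cite{PRT}.
\end{proof}

\section{Proofs of Upper Bounds}
\label{sec:Upper}

We begin with the upper bounds in Theorem~\ref{thm:Heawood}, which imply the one in Theorem~\ref{thm:Main}.

\begin{theorem}
\label{thm:Upper}
Let $t:=\eta(g,p,k)$ and $s:=g+p$. If $s\geq2$, then $t(t-5\kappa)\leq6\kappa^2(s-2)$. If $s=1$, then $t\leq3\kappa+1$.
\end{theorem}

\begin{proof}
We may assume that $t>3\kappa$. Take a triangulation as in Lemma~\ref{lem:Triangulation}. Let $H$ be its graph, let $I$ be its set of interior vertices, and let $i:=|I|$.

\case{1}{$s\geq2$.}
Replace the label at each interior vertex by $\kappa$ new labels. This gives a $K_{t'}$-labelling, where $t':=t+(\kappa-1)i$. For each $z\in I$, let $e_z$ be the first edge of a shortest path from $z$ to the boundary. These edges form a forest with exactly one boundary vertex in each component. Such a forest does not separate the interior of the surface, so $D':=D-\{e_z:z\in I\}$ is connected. By \eqref{eq:Euler}, $|E(D')|-|V(D')|\leq s-2$.

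For each label $x$, choose a spanning tree $T_x$ of $D_x$. If $x$ is a label of $z\in I$, then choose $T_x$ to avoid $e_z$. This is possible because the closed walk in $D$ around $z$ uses $e_z$ only once. Let $b_\tau$ and $m_e$ be the numbers of trees containing the node $\tau$ and the edge $e$, respectively. Then
$$b_\tau\leq3\kappa,\qquad m_e\leq2\kappa,\qquad m_{e_z}\leq\kappa.$$
Each tree has one more node than it has edges, and any two of the trees meet in a non-empty forest. Hence
$$t'=\sum_\tau b_\tau-\sum_em_e\qquad\text{and}\qquad\binom{t'}2\leq\sum_\tau\binom{b_\tau}2-\sum_e\binom{m_e}2.$$
With $\psi(x):=\frac12x(5\kappa-x)=\frac12(5\kappa-1)x-\binom x2$, these give
\begin{equation}
\label{eq:Psi}
-\psi(t')\leq\sum_e\psi(m_e)-\sum_\tau\psi(b_\tau).
\end{equation}
We have $\psi(b_\tau)\geq0$, $\psi(m_e)\leq3\kappa^2$ and $\psi(m_{e_z})\leq2\kappa^2$. If $e$ is incident to $\tau$, then $m_e\leq b_\tau$ and $m_e+b_\tau\leq5\kappa$, so $\psi(m_e)\leq\psi(b_\tau)$.

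If $D'$ is a tree, then its edges can be matched to distinct incident nodes. Otherwise its nodes can be matched to distinct incident edges. Either way, at most $s-2$ edges of $D'$ are unmatched. So \eqref{eq:Psi} yields
\begin{equation}
\label{eq:Count}
t'(t'-5\kappa)\leq6\kappa^2(s-2)+4\kappa^2i.
\end{equation}

Suppose that $t(t-5\kappa)>6\kappa^2(s-2)$. Then $t\geq5\kappa+1$ and $i\geq1$. Subtracting from \eqref{eq:Count} and dividing by $i$, we obtain
$$(\kappa-1)\bigl(2t-5\kappa+(\kappa-1)i\bigr)<4\kappa^2.$$
The left side is at least $(\kappa-1)(6\kappa+1)$, which forces $\kappa=2$. The same inequality now gives $t\leq12$. Thus $24(s-2)<t(t-10)\leq24$, and $s=2$. But then \eqref{eq:Count} gives $(11+i)(1+i)\leq16i$, which is false for every $i$.

\case{2}{$s=1$.}
Now the surface is a disc. The set $I$ is a clique. The support of each of the other $t-i$ labels lies in the outerplanar graph $H-I$ and contains a neighbour of every vertex of $I$. Since $H$ has no $K_5$-minor, $i\leq3$.

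If $i\leq1$, then take a tree decomposition of $H-I$ of width at most $2$. By the Helly property of subtrees, some bag meets all $t-i$ supports, so $t\leq3\kappa+1$. Otherwise take distinct $z,z'\in I$. Three disjoint paths in $H-I$ between their neighbourhoods would form a planar $K_{3,3}$-minor together with $z$, $z'$ and a new vertex outside the disc. By Menger's theorem, some two vertices meet all such paths, and hence all $t-i$ supports. Thus $t\leq2\kappa+3\leq3\kappa+1$.
\end{proof}

The rest of this section proves a stronger bound for small genus.

\begin{theorem}
\label{thm:PlanarUpper}
If $k$ is fixed, $p\to\infty$ and $g=o(p)$, then $\eta(g,p,k)^2\leq(2\mu+o(1))p$.
\end{theorem}

Let $t:=\eta(g,p,k)$. We may assume that $t^2\geq p$, so that $t\to\infty$ and $g=o(t^2)$. The plan is to prune the trees $T_x$ until they look like paths almost everywhere, to show that almost all pairs of them still meet at a vertex, and to count these pairs triangle by triangle.

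\begin{lemma}
\label{lem:Small}
There is a $K_t$-labelled triangulation of Euler genus at most $g$ with $O(t^2)$ triangles, at most $2(g+p)+3t$ of which have degree $3$ in the dual.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Triangulation} and \eqref{eq:Euler}, some $K_t$-labelled triangulation of Euler genus at most $g$ satisfies $|E(D)|-|V(D)|\leq g+p+t$. Take one with the fewest triangles. Below we delete leaves of $D$ and suppress nodes of degree $2$. Neither operation changes the Euler genus or $|E(D)|-|V(D)|$.

A leaf of $D$ has a vertex $v$ that lies in no other triangle. If every label of $v$ occurs elsewhere, then each occurs at one of the other two corners, and the triangle can be deleted. So some label has support $\{v\}$. Hence $D$ has at most $t$ leaves. Counting degrees, it has at most $2(g+p+t)+t$ nodes of degree $3$.

For each pair of labels, mark one triangle on which both occur. Consider a path of unmarked nodes of degree $2$. It forms a strip of triangles crossed by interior edges $u_0v_0,\dots,u_mv_m$, with all the $u_j$ on the same side. Every label in the strip also occurs on a marked triangle, so it is one of the at most $4\kappa$ labels of $u_0,v_0,u_m,v_m$. If $m\geq2^{8\kappa}$, then $L(u_i)=L(u_j)$ and $L(v_i)=L(v_j)$ for some $i<j$. Delete the triangles between these two edges, and glue $u_iv_i$ to $u_jv_j$. Supports remain connected, because any two of these four vertices are now equal or adjacent. The marked triangles survive. This contradicts minimality. So all such paths have bounded length, and $|V(D)|=O(t^2)$.
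\end{proof}

Fix this triangulation, spanning trees $T_x$ of the graphs $D_x$, and an integer $R\geq1$. Obtain $P_x$ from $T_x$ by $R$ rounds of deleting all leaves. Since $T_x$ has maximum degree at most $3$ and at least $t/(3\kappa)$ nodes, $P_x$ has an edge when $t$ is large. A pair of labels $\{x,y\}$ is \DEF{essential} if some triangle in $P_x\cap P_y$ has a corner with both labels.

\begin{lemma}
\label{lem:Inessential}
For fixed $R$, only $o(t^2)$ pairs are not essential.
\end{lemma}

\begin{proof}
We draw $P_x$ in the surface as a tree $Y_x$. For each edge of $P_x$, pick a point on the corresponding edge of the triangulation, very near an end with label $x$. In each triangle of $P_x$, join the chosen points by a tree that stays very near the corners with label $x$ and the sides between such corners. Use boundedly many line segments in general position. Then the trees $Y_x$ have $O(t^2)$ crossings in total, and $Y_x\cap Y_y=\emptyset$ unless $\{x,y\}$ is essential.

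Say $Z$ pairs are not essential. For each such pair, a node of $T_x\cap T_y$ is within distance $R$ of both $P_x$ and $P_y$. So some arc joins $Y_x$ to $Y_y$, meets them only at its ends, and uses at most $2R+1$ triangles, all within distance $R$ of that node. The number of these arcs using any one triangle is bounded in terms of $k$ and $R$. Hence $\delta Z$ of them are pairwise disjoint, for some $\delta=\delta(k,R)>0$.

Now sample in the manner of Clarkson and Shor~\cite{CS}. Keep each tree independently with probability $\frac12$. Keep an arc if the two trees at its ends are kept and no other tree meeting it is kept. For some outcome, at least $2^{-3\kappa(2R+1)}\delta Z$ of the disjoint arcs are kept. Replace each kept tree by the boundary of a thin neighbourhood of it, with a short piece removed. Along each kept arc, push the two corresponding curves towards each other until they form a touching. We obtain at most $t$ curves with $O(t^2)$ intersection points. By Lemma~\ref{lem:Touching}, $Z=o(t^2)$.
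\end{proof}

\begin{lemma}
\label{lem:Essential}
At most $\mu(g+p)+O(t+t^2/R)$ pairs are essential.
\end{lemma}

\begin{proof}
A triangle is \DEF{regular} if it has degree $2$ in every $P_x$ containing it. The number of leaves of a tree does not increase in a round of pruning. So $P_x$ has at most $|V(T_x)|/R$ leaves, and fewer nodes of degree $3$. Hence $O(t^2/R)$ triangles are irregular. We set aside the $O(t^2/R)$ pairs of labels that occur together on such a triangle.

Call $x$ a \DEF{strand} of each triangle and each side that belongs to $P_x$. A side $uv$ is \DEF{full} if it has $2\kappa$ strands. In that case $L(u)$ and $L(v)$ partition its strands into two sets of size $\kappa$. Two labels are \DEF{close} at $uv$ if both are strands of $uv$ and, in case $uv$ is full, both lie in $L(u)$ or both lie in $L(v)$. In a regular triangle, a pair of strands \DEF{pays}
\begin{itemize}
\item $1$ if it is close at exactly one side;
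\item $2$ if it is close at no side, but some corner has both labels; and
\item $0$ otherwise.
\end{itemize}
Each remaining essential pair pays at least $2$ in total. Indeed, if it is close somewhere, then the sides at which it is close form a forest in $D$, and it pays $1$ at each leaf of this forest. Otherwise it pays $2$ in a triangle witnessing that it is essential.

The \DEF{cost} of a regular triangle $uvw$ is the total paid in it. Let $A:=L(u)$, $B:=L(v)$ and $C:=L(w)$. Recall that each strand uses exactly two sides.

\case{1}{No side is full.}
Let $n_1,n_2,n_3$ be the numbers of strands using the three pairs of sides. Any two of these numbers sum to at most $2k+1$, so $n_1+n_2+n_3\leq3k+1$. The cost is
$$n_1n_2+n_2n_3+n_3n_1\leq\lfloor(3k+1)^2/3\rfloor=\mu.$$

\case{2}{The sides $uv$ and $vw$ are full.}
Then $B$ is disjoint from $A\cup C$. The strands in $B\cup(A\cap C)$ use $uv$ and $vw$, those in $A\setminus C$ use $uv$ and $uw$, and those in $C\setminus A$ use $vw$ and $uw$. Let $\alpha:=|A\cap C|$. If $\alpha=0$, then all three sides are full, and the cost is $0\leq\mu-3$. Otherwise $uw$ is not full, and the cost is
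$$2\alpha(\kappa-\alpha)+(\kappa-\alpha)^2=\kappa^2-\alpha^2\leq\mu-2.$$

\case{3}{Only $uv$ is full.}
Let $A'$ be the set of strands in $A$ that use $vw$, and $B'$ the set of strands in $B$ that use $uw$. Let $C'$ be the set of strands that use both $uw$ and $vw$. These are disjoint subsets of $C$. Let their sizes be $\alpha,\beta,c$, and put $j:=\alpha+\beta$ and $d:=\kappa-c-j\geq0$.

The pairs paying $1$ are the $2\kappa c$ pairs between $C'$ and $A\cup B$, and the $j(2\kappa-j)$ pairs in $A\cup B$ with exactly one member in $A'\cup B'$. A pair paying $2$ either has one member in $A'$ and one in $B'$, or lies in $C\setminus(A'\cup B'\cup C')$. So the cost is at most
$$2\kappa c+j(2\kappa-j)+2\alpha\beta+d(d-1)=2\kappa(\kappa-d)+d(d-1)-\alpha^2-\beta^2.$$
If $d\geq1$, then this is at most $2\kappa(\kappa-1)\leq\mu-1$. If $d=0$, then $uw$ and $vw$ have $2\kappa-2\alpha$ and $2\kappa-2\beta$ strands. Neither is full, so $\alpha,\beta\geq1$, and the cost is at most $2\kappa^2-2$. This is at most $\mu$ when $\kappa\geq3$. When $\kappa=2$ and $d=0$, we have $\alpha=\beta=1$ and $c=0$, and the cost is $6=\mu+1$. Call such a triangle \DEF{exceptional}.

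\smallskip
A regular triangle with an unused side falls under Case~1 with two of the $n_i$ equal to zero, or under Case~2 with $\alpha=\kappa$. Its cost is $0$. Every other regular triangle has degree $3$ in $D$.

It remains to deal with exceptional triangles, so let $\kappa=2$. Leave an exceptional triangle $\tau$ through its full side. Continue through regular triangles with an unused side; the other two sides of each of these are full. Eventually we enter, through a full side, a triangle $\tau'\neq\tau$ that is irregular or has no unused side.

If $\tau'$ is exceptional, then change the definition of closeness on the sides just traversed, declaring all pairs of their strands to be close. Each remaining essential pair still pays at least $2$, by the same argument. The costs of the triangles involved are now given by the formula $n_1n_2+n_2n_3+n_3n_1$, which is $4$ for $\tau$ and $\tau'$, and $0$ between them. If $\tau'$ is not exceptional, then move one unit of cost from $\tau$ to $\tau'$. A triangle receives at most one unit through each full side. By the cases above, a regular non-exceptional triangle with $r$ full sides had cost at most $\mu-r$.

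Now every regular triangle has cost at most $\mu$, and cost $0$ unless it has degree $3$ in $D$. The irregular triangles have received $O(t^2/R)$ units. By Lemma~\ref{lem:Small}, the total cost is at most $2\mu(g+p)+O(t+t^2/R)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PlanarUpper}]
By Lemmas~\ref{lem:Inessential} and \ref{lem:Essential},
$$\tbinom t2\leq\mu p+O(t^2/R)+o(t^2)$$
for every fixed $R$. Since $R$ is arbitrary, the theorem follows.
\end{proof}

\section{Constructions}
\label{sec:Con}

All our constructions are layouts, which the next lemma turns into minors. It strengthens \cite[Lemma~4.1]{JW}, where vortices of width $k$ accommodate $k$ labels per vertex. We gain one label by running it through the surface.

\begin{lemma}
\label{lem:Layout}
If $M$ has a $(g,p)$-layout, then $M$ is a minor of a graph in $\G(g,p,k)$.
\end{lemma}

\begin{proof}
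We build a graph in $\G(g,p,k)$ whose vertices are coloured by $V(M)$, such that the colour classes are the required branch sets. Delete loops and unlabelled vertices. Replace each edge $vw$ by parallel edges, one for each $(x,y)\in L(v)\times L(w)$, whose ends at $v$ and $w$ are coloured $x$ and $y$. A vertex with one label receives that colour.

Put a disc in each special face. Join every vertex $v$ with several labels to one of these discs, using internally disjoint arcs in the special faces. Thicken $v$ and its arc into a rectangle, whose bottom lies on the boundary of the disc, and whose top contains the ends of the edges at $v$. Make each of these ends a vertex. Insert further vertices with colours from $L(v)$ to obtain a sequence $y_1,\dots,y_m$ along the top, in which consecutive vertices have different colours, and any two colours in $L(v)$ are consecutive somewhere.

We sweep the rectangle from left to right. On reaching $y_j$, each colour in $L(v)$ other than that of $y_j$ has a \DEF{current} vertex, which is a vortex vertex outside the perimeter. For $j=1$ these are new vertices. Say $y_j$ is red and $y_{j+1}$ is blue. Let $u$ be the current blue vertex, and let $U$ be the set of the at most $k-1$ other current vertices. Add new perimeter vertices $x_0,\dots,x_5$ in this order along the bottom, with $x_0,x_1,x_3$ blue and $x_2,x_4,x_5$ red. Add a new red vortex vertex $u'$. Draw the edges
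$$x_0x_1,\quad y_jx_2,\quad x_3y_{j+1},\quad x_4x_5$$
in the rectangle without crossings. Put the edges $ux_0$, $x_1x_3$, $x_2x_3$, $x_2x_4$ and $x_5u'$ in the vortex. The bags of $x_0,\dots,x_5$ are the unions of $U$ with
$$\{x_0,u\},\ \{x_1,x_3\},\ \{x_2,x_3\},\ \{x_3,x_2\},\ \{x_4,x_2\},\ \{x_5,u'\}.$$
The current vertices are now $U\cup\{u'\}$.

Every bag has size at most $k+1$, and the bags containing any vertex are consecutive. So the rectangles around each disc give a vortex of width at most $k$. Within a rectangle, the colour classes are connected and pairwise adjacent. The parallel edges supply all other connections and adjacencies required by the labelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Heawood}]
Theorem~\ref{thm:Upper} gives the upper bounds. For equality we use the embedding from \cite[Lemma~4.2]{JW}. Suppose that $g\geq1$ and that $m:=\frac12(7+\sqrt{24g+1})$ is an integer. Then $K_m$ triangulates a surface of Euler genus $g$, by the map color theorem~\cite{Ringel}. Delete one vertex, declare the resulting face special, and give each other vertex its own $\kappa$ labels. This is a $(g,1)$-layout of $K_{\kappa(m-1)}$.

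Finally, in a plane drawing of $K_4$, give $\kappa$ labels to each outer vertex and one label to the inner vertex. This is a $(0,1)$-layout of $K_{3\kappa+1}$. Now apply Lemma~\ref{lem:Layout}.
\end{proof}

Our other layouts come from curves that carry sets of labels. The following lemma lets two such curves cross. A \DEF{ladder} is a grid with two rows, called \DEF{rails}; its columns are \DEF{rungs}.

\begin{lemma}
\label{lem:Ladder}
Let $A$ and $B$ be disjoint sets with $|A|\in\{k,k+1\}$ and $|B|=k$. Some ladder has a labelling by the complete graph on $A\cup B$, in which one rail starts with $A$ and ends with $B$, and the other starts with $B$ and ends with $A$.
\end{lemma}

\begin{proof}
Start with the rung $(A,B)$. Move the labels to the opposite rail one at a time, alternately from $A$ and from $B$, beginning with $A$. Each move uses one rung, on which the moving label appears at both ends. Finish with the rung $(B,A)$. No vertex gets more than $k+1$ labels.
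\end{proof}

Thus a crossing between curves carrying $A$ and $B$ can be replaced by a small ladder, whose rails lie on either chosen pair of opposite faces at the crossing.

We next describe $n$ pairwise crossing curves that need only about $n^2/6$ special faces. They form a piecewise linear version of the line arrangement of F\"uredi and Pal\'asti~\cite{FP}. Let $\Pi:=\{x\in\R^3:x_1+x_2+x_3=0\}$, and let $\mathcal L$ be the family of lines $x_i=\theta$ in $\Pi$, where $i\in\{1,2,3\}$ and $\theta\in\frac12+\Z$. Each integer point of $\Pi$ is the centre of a hexagonal face of $\mathcal L$. The crossings of $\mathcal L$ are the midpoints between neighbouring integer points. So each crossing lies between two opposite hexagons.

Reflections in the lines $x_i-x_j\in n\Z$ fold $\Pi$ onto the triangle
$$\Delta:=\{x\in\Pi:x_1\geq x_2\geq x_3\geq x_1-n\}.$$
Two points have the same image if and only if their coordinates agree as multisets modulo $n$. Thus the points of $\Delta$ correspond to the multisets of three elements of $\R/n\Z$ with sum zero, and interior points correspond to those with distinct elements. The lines of $\mathcal L$ fold onto $n$ arcs $\ell_\theta$, one for each $\theta\in\frac12+\Z$ modulo $n$, where $\ell_\theta$ consists of the multisets containing $\theta$. The ends of these arcs are on the boundary of $\Delta$. Distinct arcs $\ell_\theta$ and $\ell_{\theta'}$ meet only at the interior point $\{\theta,\theta',-\theta-\theta'\}$, where they cross.

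\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $s:=g+p$. By Theorem~\ref{thm:Heawood}, only the lower bound for $s\geq2$ remains. Take the arcs $\ell_\theta$ with $n:=\lceil\sqrt{6s}\rceil\geq4$, drawn in the sphere, and give each its own $k$ labels. Declare a face special if it contains an integer point of $\Delta$. The integer points on the boundary of $\Delta$ all lie in the outer face. Those in the interior correspond to the $3$-subsets of $\Z/n\Z$ with sum zero, of which there are
$$\tfrac16\bigl(n^2-3n+2\gcd(n,3)\bigr)\leq\tfrac16(n-1)^2<s.$$
So the number $f$ of special faces is at most $s$. Regard each crossing as an edge between the special faces arising from its two hexagons. This gives a connected multigraph, since it is a quotient of the triangular lattice. Choose $\min\{g,f-1\}$ edges of a spanning tree.

At each chosen crossing, replace a small disc by a M\"obius band, and route the two arcs across the band disjointly. They divide it into two quadrilaterals, each joining a pair of opposite faces. One quadrilateral merges the two special faces. Put a vertex on each of the two arcs, with the labels of that arc, and join these vertices by an edge across the other quadrilateral. Both vertices are incident to the merged face. At every other crossing, insert a ladder with its rails on special faces.

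The Euler genus is at most $g$, and at most $\max\{f-g,1\}\leq p$ special faces remain. So we have a $(g,p)$-layout of $K_{kn}$, and Lemma~\ref{lem:Layout} applies.
\end{proof}

Case~1 of Lemma~\ref{lem:Essential} suggests that an optimal planar layout should look like $\mathcal L$, with $k+1$ labels on the lines in one direction and $k$ labels on the others. We achieve this by bending the arcs and regrouping them from place to place. The bending is a form of the pyramid construction used for differential inclusions; see \cite{DM}.

\begin{lemma}
\label{lem:PlanarLower}
For fixed $k$, we have $\eta(0,p,k)^2\geq(2\mu-o(1))p$ as $p\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Layout}, it suffices to find, for $n=m^2$, a layout of $K_n$ in the sphere with at most $m^4/(2\mu)+O(m^3)$ special faces. Give each arc $\ell_\theta$ one label. The ends of any two arcs alternate around $\Delta$. So the arcs will still intersect pairwise, however we redraw them in $\Delta$ with their ends fixed.

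The lines $x_i\in m\Z$ divide $\Pi$ into triangular \DEF{tiles}. Measure area in $\Pi$ by projecting to two coordinates. Then $\Delta$ has area $n^2/6$ and a tile has area $m^2/2$, so at most $m^2/3$ tiles lie in $\Delta$. Another $O(m)$ tiles meet $\Delta$, and these contain $O(m^3)$ crossings.

A tile in $\Delta$ has affine coordinates $y_1,y_2,y_3\geq0$ with sum $m$, in which the arcs are the segments $y_i\in\frac12+\Z$. These segments belong to distinct arcs. Divide the tile at its centroid into three triangular \DEF{pieces}. Let $z_i$ be the function that is affine on each piece, equals $y_i$ on the boundary of the tile, and takes the value
$$r:=\frac{(k+1)m}{3k+2}$$
at the centroid. For $0<\theta<m$, the level set $z_i=\theta$ is a polygonal arc with the same ends as the segment $y_i=\theta$. Replace each segment by this level set.

Consider the piece containing the side $y_1=0$; the other two are symmetric. Put
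$$w_1:=\frac{z_1}{k+1},\qquad w_2:=\frac{z_2}{k},\qquad w_3:=\frac{z_3-m}{k}.$$
Then $w_1+w_2+w_3$ vanishes at the three corners of the piece, and hence on all of it. So $w$ identifies the piece with a triangle $Q\subseteq\Pi$. Its shape depends only on $k$, its perimeter is $O(m)$, and its area is
$$\frac{m(m-2r)}{2k^2}=\frac{m^2}{2\mu}.$$
Apart from $O(1)$ chords, the arcs in $Q$ form groups of parallel chords lying between consecutive integer values of some $w_i$. A group has $k+1$ chords if $i=1$, and $k$ chords otherwise. Redraw each group as a very narrow bundle along the line of $\mathcal L$ in the middle of its strip, joined to the original ends of the chords by segments of length $O(1)$. Perturb the drawing into general position. The short segments and the ungrouped chords take part in $O(m)$ crossings, and they meet $O(m)$ hexagons of $\mathcal L$.

Declare special the face corresponding to each hexagon in the interior of $Q$ that meets no short segment or ungrouped chord. There are at most $m^2/(2\mu)+O(m)$ such faces. All but $O(m)$ of the places where two bundles cross lie between two of them. At each of these places at least one of the bundles has size $k$. So we may insert the ladder from Lemma~\ref{lem:Ladder}, with its rails on the two special faces, and attach the arcs of each bundle to the appropriate corners.

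After all pieces have been treated, $O(m^3)$ crossings remain in $\Delta$. Make each of them a vertex with the labels of its two arcs, and declare an incident face special. The total number of special faces is at most
\[3\cdot\frac{m^2}{3}\cdot\frac{m^2}{2\mu}+O(m^3).\qedhere\]
\end{proof}

To treat intermediate ratios of $g$ to $p$, fix $k$. Call a triple $(\alpha,\beta,\epsilon)$ of non-negative reals \DEF{attainable} if, for every $\delta>0$, there are $N>0$ and a graph $M$ with a $(g,p)$-layout such that
$$g\leq(\alpha+\delta)N,\quad p\leq(\beta+\delta)N,\quad|V(M)|\leq\delta N,\quad|E(M)|\geq(\epsilon-\delta)N.$$
A connected sum of layouts is a layout of the disjoint union. Hence the attainable triples form a convex cone. The next construction is the reason that $c_k$ is not linear.

\begin{lemma}
\label{lem:Hyperbolic}
The triple $(\frac16,\frac13,\frac12\kappa^2+\kappa k)$ is attainable.
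\end{lemma}

\begin{proof}
Let $\Gamma=\langle a,b,c\mid a^2,b^2,c^2,(abc)^3\rangle$ be the group generated by the half-turns about the midpoints of the sides of a hyperbolic triangle with all angles $2\pi/9$. Its Cayley graph is the cubic plane graph whose faces are $9$-gons, with the edge colours $a,b,c$ in the same cyclic order at every vertex. A \DEF{light route} is a two-way infinite walk with colours $\dots abab\dots$, and a \DEF{heavy route} is one with colours $\dots acbc\,acbc\dots$. Each corner of a face is used by exactly one route. A light route turns alternately left and right. A heavy route turns alternately twice left and twice right. So along an $a$-edge or a $b$-edge, a light and a heavy route cross. Along a $c$-edge, two heavy routes run side by side.

By Euler's formula, the numbers of left and right turns on a cycle enclosing $F$ faces differ by $6+3F\geq9$. On a subwalk of a route they differ by at most $2$. On a cycle formed by at most two such subwalks they would differ by at most $6$, so there is no such cycle. Hence routes are paths, and any two of them share at most one edge.

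Let $\ell$ be large. Finitely generated linear groups are residually finite~\cite{Malcev}, so $\Gamma$ has a normal subgroup of finite index $N$ with no non-trivial element of length at most $10\ell$. This subgroup is torsion-free, since every non-trivial torsion element is conjugate to $a$, $b$, $c$ or $(abc)^{\pm1}$. The quotient is a cubic map with $N$ vertices, $N/3$ faces and Euler genus $N/6+2$. The covering is injective on balls of radius $2\ell$.

The routes project to closed walks of total length $3N$. Cut these into at most $3N/\ell$ segments, each with between $\ell$ and $2\ell$ edges. By lifting, each segment is a path, and two segments share at most one edge. Give each heavy segment its own $\kappa$ labels and each light segment its own $k$ labels. Replace each $a$-edge and $b$-edge by a ladder from Lemma~\ref{lem:Ladder}, and each $c$-edge by a single rung whose ends carry the labels of its two segments. Join consecutive rails around each face, and declare these $N/3$ faces special. This is a layout of a graph with at most $3\kappa N/\ell$ vertices and at least $\frac12\kappa^2N+\kappa kN$ edges. Now let $\ell\to\infty$.
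\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fixed}]
Let $s:=g+p\to\infty$ with $g/s\to\gamma$, and write $\eta:=\eta(g,p,k)$. Note that $\eta$ is non-decreasing in $g$ and $p$. If $\gamma=0$, then $\eta^2/s\to2\mu=:c_k(0)$ by Theorem~\ref{thm:PlanarUpper} and Lemma~\ref{lem:PlanarLower}. If $\gamma=1$, then $\eta^2/s\to6\kappa^2=:c_k(1)$ by Theorem~\ref{thm:Heawood}, since $24g'+1$ is a square for some integer $g'\leq g$ with $g-g'=O(\sqrt g)$. Applying Lemma~\ref{lem:Triangulation} to these complete minors shows that $(0,1,\mu)$ and $(1,0,3\kappa^2)$ are attainable.

For $0<\gamma<1$, define
$$c_k(\gamma):=2\sup\{\epsilon:(\gamma,1-\gamma,\epsilon)\text{ is attainable}\}.$$
By Lemma~\ref{lem:Triangulation} and Theorem~\ref{thm:Main}, taking $M=K_\eta$ and $N=s$ shows that $\limsup\eta^2/s\leq c_k(\gamma)$.

Conversely, let $(\gamma,1-\gamma,\epsilon)$ be attainable with $\epsilon>0$. Take $M$ and $N$ for a small $\delta>0$, and put $\delta':=3\delta/\min\{\gamma,1-\gamma\}$. By Wilson's theorem~\cite{Wilson}, $K_t$ decomposes into edge-disjoint copies of $M$ for all large $t\equiv1\pmod{2|E(M)|}$. Choose $t$ so that the number of copies is $(1-\delta'+o(1))s/N$, and take the connected sum of their layouts. Two labels can be identified by joining their supports with an edge along a new handle. This adds $2$ to the Euler genus and splits no face. At most $\delta N$ identifications per copy give a layout of $K_t$. For large $s$, its Euler genus is at most
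$$(1-\delta'+o(1))(\gamma+3\delta)s\leq g,$$
and likewise it has at most $p$ special faces. By Lemma~\ref{lem:Layout},
$$\tbinom\eta2\geq\tbinom t2\geq(1-\delta'+o(1))(\epsilon-\delta)s.$$
Letting $\delta\to0$ gives $\liminf\eta^2/s\geq2\epsilon$. Hence $\eta^2/s\to c_k(\gamma)$, and $c_k(\gamma)\leq6\kappa^2$ by Theorem~\ref{thm:Main}.

Since the attainable triples form a convex cone, $c_k$ is concave on $[0,1]$. By Lemma~\ref{lem:Hyperbolic},
$$c_k(\tfrac13)\geq2\kappa^2+4\kappa k=\tfrac23c_k(0)+\tfrac13c_k(1)+\tfrac43k.$$
Concavity on $[0,\frac13]$ and on $[\frac13,1]$ now gives the stated lower bound.
\end{proof}

\end{document}
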